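\documentclass[11pt,leqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\barA}{\overline A}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\title{Gauss Trace Congruences over Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $K$ be a $p$-adic field with uniformizer $\pi$ and residue field
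$\FF_q$. For every positive integer $N$ and every similarity class over
$\FF_q$, we compute the highest power of $\pi$ that divides
$\Tr(A^{qN})-\Tr(A^N)$ for all integral lifts $A$ of the class.
The case in which $N$ is a power of $q$ is due to Wei Tao and Guo Xuejun.
Their three exceptional nilpotent cases turn out to belong to an infinite
family, governed by a single formula. We determine the fields over which
exceptions occur. For odd $p$, the gain over the generic exponent is either
always zero or unbounded, and we find its rate of growth.
\end{abstract}
\maketitle

\section{Introduction}
The Gauss congruences for the traces of powers of an integer matrix $A$,
often written with the M\"obius function, are equivalent to the family
\[
 \Tr(A^{pN})\equiv\Tr(A^N)\pmod{p^{v_p(N)+1}}
 \qquad(p\text{ prime},\ N\ge1).
\]
We use them in this form. The members in which $N$ is a power of $p$ are
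the matricial Euler congruences.

These results go back to J\"anichen and Schur. Accounts of their history
and of their role in dynamics are given in \cite{BGW,MP,Zarelua}, and
elementary proofs in \cite{Steinlein}. Deligne \cite{Deligne} proved a
version over Witt vectors. A version over commutative rings, due to Abyzov,
is described in \cite[\S1]{WG}.

The work closest to ours is that of Wei Tao and Guo Xuejun \cite{WG}.
Over a finite extension of $\QQ_p$, they found the optimal modulus in the
Euler congruences for the lifts of any given residual similarity class.
For nilpotent classes their answer is a generic value, with three
exceptional cases. We find the optimal modulus for all $N$.

Let $K/\QQ_p$ be finite. We write $\OO$ for its ring of integers, $\pi$ for
a uniformizer, $\FF_q$ for the residue field, and $v$ for the valuation on
$\overline K$ with $v(\pi)=1$. Put $q=p^f$, $e=v(p)$, $u=p/\pi^e$, and
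$\eta=\overline u\in\FF_q^\times$. A \emph{lift} of a square matrix $\barA$
over $\FF_q$ is a matrix over $\OO$ whose reduction is similar to $\barA$.
Throughout, $N=mp^n$ with $p\nmid m$, and
\[
 E(N)=E(N,\barA)=\min_{A\text{ a lift of }\barA}
 v\bigl(\Tr(A^{qN})-\Tr(A^N)\bigr).
\]
The exponent $E_r$ of \cite{WG} is $E(q^{r-1})$. The generic values are
\[
 C_n=\min_{0\le j\le n}\{p^j+e(n-j)\},\qquad
 L_h(N)=\min_{k\in\ZZ,\ k\ge N/h}\bigl\{k+e\max(n-v_p(k),0)\bigr\}.
\]

Let $J_\lambda$ be the nilpotent Jordan matrix with partition $\lambda$.
Let $h$ be the largest part of $\lambda$ and $t$ its multiplicity. Put
$t^*=t+1$ if $h-1$ is a part of $\lambda$, and $t^*=t$ otherwise.
We call a positive integer $\tau$ \emph{admissible} for $K$ if, on writing
$e\tau=Mp^a$ with $p\nmid M$, we have
\begin{equation}\label{eq:adm}
 f\mid\tau,\qquad q-1\mid M,\qquad \eta^\tau=-1,\qquad M<(p-1)\tau.
\end{equation}
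For such $\tau$, put
\[
 \ell=\frac{N}{hp^{a+\tau}}+\frac{M}{p^\tau-1},\qquad
 d=\frac{hM}{p^\tau-1},\qquad \Delta=(p^\tau-1)\ell-M.
\]
If $\ell$ is an integer, then $d$ and $\Delta$ are positive integers, and
$\tau$ is the order of $p$ modulo the denominator of $N/h$
(Lemma~\ref{lem:digits}). Thus there is at most one such $\tau$ for given
$N$ and $h$. With $\langle M\rangle_j$ the least positive residue of $M$
modulo $p^j$, define
\begin{align*}
 \gamma&=\min\bigl(\{C_a\}\cup\{p^a\langle M\rangle_j-ej:\ 1<p^j<M\}\bigr),\\
 \mu&=\begin{cases}v_p(\Delta)+2,&td=1,\\
 v_p(\Delta)-\lfloor\log_p\max(d,td-1)\rfloor,&td>1,\end{cases}\\
 \Theta&=\begin{cases}1+u^\tau,&p>2,\\
 1+(1+2\Delta)u^\tau+\Omega,&p=2.\end{cases}
\end{align*}
Here $\Omega=\pi^{3e/2}u^4$ if $p=\tau=2$ and $e>1$, in which case $e$ is
even, and $\Omega=0$ otherwise.

\begin{theorem}[Nilpotent residual classes]\label{thm:nil}
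Let $\barA=J_\lambda$ and $N\ge1$. Then $E(N)=L_h(N)$ unless some
admissible $\tau$ satisfies all of the following:
\begin{enumerate}
\item[\textup{(E1)}] $\ell$ is an integer;
\item[\textup{(E2)}] $q^i-1$ divides $\Delta$ for $1\le i\le t$;
\item[\textup{(E3)}] $\ell>t^*d$;
\item[\textup{(E4)}] $\gamma>0$ and $\mu>0$.
\end{enumerate}
When these conditions hold,
\begin{equation}\label{eq:answer}
 E(N)=L_h(N)+\min\{\gamma,\ e\mu,\ v(\Theta)\}>L_h(N).
\end{equation}
\end{theorem}

Cases (I), (II), (III) of \cite[Theorem 1.1]{WG} correspond to
$(\tau,M)=(2,1)$, $(4,3)$, $(2,p-1)$. For these, $\gamma$ equals $2e$,
$e/3$, $2e/(p-1)$, respectively. The terms $e\mu$ and $2\Delta$ are not
visible in those cases.

For a general class, write $\barA\sim\barA_0\oplus\barA_\times$ with
$\barA_0$ nilpotent and $\barA_\times$ invertible. If $\barA_0$ is absent,
put $E(N,\barA_0)=+\infty$. When $f=1$ and $e=(p-1)p^s$, define
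\[
 \rho_K=\begin{cases}
 \min\{p^s,\ v(u^{p-1}-1)\},&p>2,\\
 1,&p=2,\ s=0,\\
 \min\{3e/2,\ v(\Xi)\},&p=2,\ s\ge1,
 \end{cases}
 \qquad \Xi=u-1+u^2\pi^{e/2}+u^3\pi^{5e/4},
\]
where the last term of $\Xi$ is omitted for $e=2$.

\begin{theorem}[Nonnilpotent residual classes]\label{thm:nonnil}
Let $\barA$ be nonnilpotent and $N\ge1$. Then $E(N)=C_n$ unless, for some
integer $s\ge0$,
\begin{equation}\label{eq:nonexc}
 f=1,\qquad e=(p-1)p^s,\qquad n>s,\qquad
 \barA_\times^{\,(p-1)N/p^{s+1}}=-\eta^{-1}I.
\end{equation}
Under \eqref{eq:nonexc}, we have $E(N)=\min\{C_n+\rho_K,\ E(N,\barA_0)\}$.
\end{theorem}

This extends \cite[Theorems 1.3 and 1.4]{WG} to all $N$, and expresses the
constant $\rho_K$ found there in terms of $u$ and $\pi$ alone.

For $N$ a power of $q$, the nilpotent correction never exceeds $2e$.
The full range behaves differently. Let $\Gamma_K(H)$ be the maximum of
$E(N,J_\lambda)-L_h(N)$ over all $N$ and all $\lambda$ with $h\le H$.
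Let $\tau_0$ be the least common multiple of $f$ and $(q-1)/\gcd(e,q-1)$.

\begin{corollary}\label{cor:growth}
\textup{(i)} If $p>2$ and $\eta^{\tau_0}$ has odd order, as happens for odd
$e$, then $\Gamma_K(H)=0$ for all $H$.

\textup{(ii)} If $p>2$ and $\eta^{\tau_0}$ has even order, then
$\Gamma_K(H)=e\log_p\log H+O_K(1)$ as $H\to\infty$.

\textup{(iii)} If $p=2$, then $\Gamma_K(H)$ is bounded, and positive for
large $H$.
\end{corollary}

From \cite{WG} we take the reduction to primary parts, the grouping of
terms by weight, and the first test for cancellation
(Proposition~\ref{prop:first}). There the hypothesis $m=1$ forces
$\tau\le4$, and the cases are then computed one by one. To treat all $\tau$
together, we present lifts by matrices of power series, adapting a device
of Rybakov \cite[\S5]{Rybakov}. We choose their coefficients in the
unramified subring of $\OO$, where a Frobenius is available.

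Section~\ref{sec:prelim} collects the expansions that we need.
Theorems~\ref{thm:nil} and \ref{thm:nonnil} are proved in
Sections~\ref{sec:nil} and \ref{sec:nonnil}. Section~\ref{sec:field}
contains the proof of Corollary~\ref{cor:growth} and two examples.

\section{Preliminary results}\label{sec:prelim}
The first lemma is the reduction used in \cite[\S\S2, 4]{WG}.

\begin{lemma}\label{lem:primary}
The exponent $E(N,\barA)$ is the minimum of the exponents of the primary
parts of $\barA$. Suppose that $\barA$ is primary, with an eigenvalue
$\alpha\ne0$ of Jordan partition $\lambda$. Let $\zeta$ be the
Teichm\"uller lift of $\alpha$ and $K'=K(\zeta)$. Up to conjugacy, the lifts
of $\barA$ are the restrictions of scalars of the matrices $\zeta(I+B)$,
where $B$ is a lift of $J_\lambda$ over $\OO_{K'}$.
\end{lemma}
\begin{proof}
For a lift $A$ of such a primary class, the limit of $A^{q^{j!}}$ generates
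a copy of $\OO_{K'}$ commuting with $A$. This gives the stated form, and the
converse is clear. Taking $B=J_\lambda$ gives trace difference zero, since
$\zeta^{qN}$ and $\zeta^N$ are conjugate. The lift $J_\lambda$ of a
nilpotent class also has trace difference zero. By Hensel's lemma every lift
splits into lifts of the primary parts, and the first assertion follows.
\end{proof}

For an integer $k\ge1$, define its \emph{level} and \emph{cost} by
\[
 \nu(k)=\min(n,v_p(k)),\qquad \psi(k)=k+e(n-\nu(k)).
\]
Write $S_y(F)$ for the sum of the $y$th powers of the roots of $F$.
Teichm\"uller representatives are allowed to be zero.

\begin{lemma}\label{lem:product}
Let $F\in\OO[T]$ be monic, with all roots of valuation at least $\theta>0$.
There are Teichm\"uller representatives $\omega_{i,c}$, indexed by the
integers $i\ge1$ and $c\ge i\theta$, such that
\begin{equation}\label{eq:product}
 S_y(F)=\sum_{i\mid y}\sum_c i\,(\omega_{i,c}\pi^c)^{y/i}\qquad(y\ge1).
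\end{equation}
In particular, $v(S_N(F))\ge\min\{\psi(k):k\ge N\theta\}$.
\end{lemma}
\begin{proof}
The series $1+\sum b_iZ^i\in\OO[[Z]]$ with $v(b_i)\ge i\theta$ form a group,
which contains $Z^{\deg F}F(1/Z)$. Removing the $\pi$-adic digits of the
coefficients of $Z,Z^2,\ldots$ in turn, we write this element as
$\prod_{i,c}(1-\omega_{i,c}\pi^cZ^i)$. Its logarithmic derivative gives
\eqref{eq:product}. For $y=N$, a nonzero term has valuation $k+ev_p(i)$,
where $k=cN/i\ge N\theta$ and $\nu(k)\ge n-v_p(i)$.
\end{proof}

The next lemma rests on the polygon inequality of \cite[\S3]{Rybakov};
see also \cite[Proposition 2.4]{WG}.

\begin{lemma}\label{lem:slopes}
The characteristic polynomial of a lift of $J_\lambda$ factors over $\OO$ as
$F_1F_0$, where $\deg F_1=wh$ with $0\le w\le t$, the roots of $F_1$ have
valuation $1/h$, and those of $F_0$ have larger valuation. If $h\ge2$, the
roots of $F_0$ have valuation at least $t^*/(t^*h-1)$.
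\end{lemma}
\begin{proof}
List the parts as $\lambda_1\ge\lambda_2\ge\cdots$, continued by zeros.
The minors of $T-J_\lambda$ obtained by deleting $c$ rows and $c$ columns
are divisible by $T^{\lambda_{c+1}+\lambda_{c+2}+\cdots}$. Expanding
$\det(T-J_\lambda-\pi X)$, we see that every vertex $(i,c)$ of the Newton
polygon satisfies $i\le\lambda_1+\cdots+\lambda_c$. Thus all slopes are at
least $1/h$, and the segment of slope $1/h$ ends at $(wh,w)$ with $w\le t$.

Let $(i,c)$ be the next vertex, if there is one, and put $y=hc-i\ge1$.
The next slope has reciprocal $h-y/(c-w)\le h-y/c$. So it suffices to prove
$y/c\ge1/t^*$, which is clear for $c\le t^*$. For $c>t^*$, we have $y\ge c-t$
if $t^*=t+1$, and $y\ge2(c-t)$ if $t^*=t$. Either bound suffices.
\end{proof}

Let $W=W(\FF_q)\subseteq\OO$, with Frobenius $\sigma$. Write $[z^i]$ for the
coefficient of $z^i$. For a square matrix $Y$ over $W[[z]]$, put
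\[
 S(Y)=\sum_{k\ge N/h}\pi^k\,\frac Nk\,[z^{hk-N}]\Tr(Y^k).
\]

\begin{lemma}\label{lem:present}
\textup{(i)} Suppose that $Y$ has size at most $t$, or has size $t^*$ and
last row divisible by $z$. Then $S(Y)=\Tr(A^N)$ for some lift $A$ of
$J_\lambda$.

\textup{(ii)} For $F_1$ as in Lemma~\ref{lem:slopes}, we have
$S_N(F_1)=S(Y)$ for some $Y\in\GL_w(W[[z]])$.
\end{lemma}
\begin{proof}
(i) Put $Z=\diag(z^{\lambda_1},z^{\lambda_2},\ldots)$, with one entry for
each part. After padding $Y$ with zeros, the matrix $X=z^{-h}ZY$ has entries
in $W[[z]]$. Let $\mathcal M$ be the cokernel of $Z-\pi X$ over $\OO[[z]]$.
It is $\pi$-adically complete, it has no $\pi$-torsion because $Z$ is
injective modulo $\pi$, and its reduction is
$\bigoplus\FF_q[z]/(z^{\lambda_i})$. Hence it is free over $\OO$, and $z$
acts on it by a lift $A$ of $J_\lambda$.

The matrix $zI-A$ also presents $\mathcal M$. Comparing Fitting ideals gives
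\[
 \det(I-\pi z^{-h}Y)=U(z)\det(I-A/z),\qquad U\in\OO[[z]]^\times.
\]
Both determinants are $1$ modulo $\pi$, so $U$ is too. Take logarithms in
the $\pi$-adic completion of $\OO((z))$, with $p$ inverted. As $\log U$
contains no negative power of $z$, the coefficients of $z^{-N}$ give the
assertion.

(ii) Let $\mathcal M$ be the direct sum of the rings $\OO_{K(x)}$, where $x$
runs over one root of each irreducible factor of $F_1$, with multiplicity.
Let $z$ act on each summand by $x$. Then $z^h/\pi$ is an automorphism of
$\mathcal M$, so $\mathcal M/z\mathcal M$ is an $\FF_q$-space of dimension
$w$. By completeness, lifts of a basis generate $\mathcal M$ over $W[[z]]$.
On these generators, $z^h/\pi$ is given by some $Y\in\GL_w(W[[z]])$.
The cokernel of $z^hI-\pi Y$ over $\OO[[z]]$ maps onto $\mathcal M$, and both
are $\OO$-free of rank $wh$. They are therefore isomorphic, and the
computation in (i) applies.
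\end{proof}

We shall use the following form of the classical congruence between ghost
components of Witt vectors; see \cite{Hazewinkel}.

\begin{lemma}\label{lem:dwork}
Let $x\ge1$ and $\delta\ge0$ be integers, and put
$g_j=x^{-1}[z^{p^j\delta}]\Tr(Y^{p^jx})$. Then
$g_{j+1}-\sigma(g_j)\in p^{j+1}W$. If $p\nmid\gcd(x,\delta)$, all $g_j$ lie
in $W$.
\end{lemma}
\begin{proof}
Extend $\sigma$ to $W[[z]]$ by $z\mapsto z^p$, and write
$\det(I-TY)=\prod_i(1-w_iT^i)$. Then $\Tr(Y^k)=\sum_{i\mid k}iw_i^{k/i}$.
Since $\sigma(w_i)\equiv w_i^p\pmod p$, termwise comparison gives
$\Tr(Y^{pk})\equiv\sigma\Tr(Y^k)\pmod{p^{v_p(k)+1}}$. This proves the first
assertion. The second follows from
$\delta[z^\delta]\Tr(Y^x)=x[z^{\delta-1}]\Tr(Y^{x-1}\,dY/dz)$.
\end{proof}

Finally, we introduce some test matrices. Let $\Pi$ be the $w\times w$
matrix with ones on the superdiagonal, $z$ in the lower left corner, and
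zeros elsewhere, so that $\Pi^w=zI$. For $y\ge2$, put
$\Pi_y=\Pi+\Pi^yE_{11}$, where $E_{11}$ is the usual matrix unit. The last
rows of $\Pi$ and $\Pi_y$ are divisible by $z$.

\begin{lemma}\label{lem:test}
Let $D\ge1$. Then $[z^D]\Tr(\Pi^i)$ equals $w$ for $i=wD$ and is zero
otherwise. Moreover, $[z^D](\Tr(\Pi_y^i)-\Tr(\Pi^i))$ equals $i$ for
$i=wD-y+1$ and is zero for larger $i$.
\end{lemma}
\begin{proof}
A word in $\Pi$ and $E_{11}$ contributes to $[z^D]\Tr$ only if it contains
$\Pi$ exactly $wD$ times. In the expansion of $\Pi_y^i$, a word using the
second summand $r$ times contains $\Pi$ exactly $i+r(y-1)$ times.
For $i=wD-y+1$, each of the $i$ words with $r=1$ has trace $z^D$.
\end{proof}

\section{Nilpotent residual matrices}\label{sec:nil}
Put $L=L_h(N)$, and let $V$ be the minimum of $v(\Tr(A^N))$ over the lifts
of $J_\lambda$. We compute $V$, and show at the end that $E(N)=V$.

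A \emph{weight} is an integer $k\ge N/h$. Its \emph{defect} is the integer
$\delta(k)=(hk-N)/p^{\nu(k)}$. A weight of cost $L$ is called
\emph{minimal}. Lemmas~\ref{lem:product} and \ref{lem:slopes} give $V\ge L$.
With $x=k/p^{\nu(k)}$, we have
\begin{equation}\label{eq:expansion}
 S(Y)=m\sum_{k\ge N/h}u^{n-\nu(k)}\pi^{\psi(k)}c_k(Y),\qquad
 c_k(Y)=x^{-1}[z^{hk-N}]\Tr(Y^k).
\end{equation}
If $p\mid x$, then $\delta(k)=hx-m$ is prime to $p$. So
Lemma~\ref{lem:dwork} shows that $c_k(Y)\in W$ and
\begin{equation}\label{eq:residue}
 c_k(Y)\equiv\sigma^{\nu(k)}\bigl(x^{-1}[z^{\delta(k)}]\Tr(Y^x)\bigr)\pmod p.
\end{equation}
In particular, for $\alpha,\beta\in W$ and $i\ge1$,
\begin{equation}\label{eq:binomial}
 c_k(\beta+\alpha z^i)\equiv
 \begin{cases}0,&i\nmid\delta(k),\\
 \alpha^{p^{\nu(k)}}\beta^{k-p^{\nu(k)}},&i=\delta(k)\end{cases}
 \pmod p.
\end{equation}
Among weights of a fixed defect $\delta>0$, the cost
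$(N+\delta p^\nu)/h+e(n-\nu)$ is a strictly convex function of the
level $\nu$.

\begin{proposition}\label{prop:first}
If $V>L$, then some admissible $\tau$ satisfies \textup{(E1)}, and there are
minimal weights of defect $d$ at the levels $a$ and $a+\tau$.
\end{proposition}
\begin{proof}
If a minimal weight had defect zero, $S(1)=h\pi^{N/h}$ would have
valuation $L$. So minimal weights have positive defect. Let $d$ denote the
largest of these defects. By \eqref{eq:binomial}, applied with $i=d$,
\[
 \sum_{\psi(k)=L,\ \delta(k)=d}\eta^{n-\nu(k)}
 \alpha^{p^{\nu(k)}}\beta^{k-p^{\nu(k)}}=0\qquad(\alpha,\beta\in\FF_q).
\]
The sum has at least two terms, and by convexity exactly two. Let them
belong to $k_0<k_1$, with levels $a$ and $a+\tau$. Equality of costs gives
$k_1-k_0=e\tau$. Since $v_p(k_0)=a$ and $p^{a+\tau}\mid k_1$, we have
$e\tau=Mp^a$ with $p\nmid M$. Equality of defects gives $d(p^\tau-1)=hM$.
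Thus $d$ has its earlier meaning, and $\ell=k_1/p^{a+\tau}$ is an integer.
Taking $\alpha=\beta=1$, then $\beta=1$, and then $\alpha=1$, we obtain in
turn $\eta^\tau=-1$, $f\mid\tau$, and $q-1\mid M$.

We have $d<h$, since otherwise $k_0-p^a$ would be a cheaper weight.
The weight $k_0+p^a\langle M\rangle_1$ has level at least $a+1$, hence cost
at most $L+p^a\langle M\rangle_1-e$. Suppose that $M\ge(p-1)\tau$, that is,
$e\ge(p-1)p^a$. Then $\langle M\rangle_1=p-1$, and this weight is minimal of
level $a+1$. Its defect is $(d+(p-1)h)/p>d$, a contradiction.
\end{proof}

From now until the completion of the proof, $\tau$ is admissible and
satisfies (E1). Put $b=a+\tau$ and $\kappa=v_p(\Delta)$.

\begin{lemma}\label{lem:digits}
We have $\tau\ge2$ and $M^2<p^\tau$. If $x$ is a positive divisor of $M$ and
$p^jx\equiv M\pmod{p^\tau-1}$, then $x=M$ and $\tau\mid j$.
The number $d$ is an integer with $0<d<h$, we have $n=b+\kappa+v_p(d)$, and
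$\tau$ is the order of $p$ modulo the denominator of $N/h$.
\end{lemma}
\begin{proof}
By \eqref{eq:adm}, $M\le(p-1)(\tau-1)$. The inequality
$(p-1)^2(\tau-1)^2<p^\tau$ is checked directly for $\tau\le4$ and follows by
induction for larger $\tau$. In particular $M<p^\tau-1$.
Suppose that $p^jx\equiv M$ with $0<j<\tau$. Since $p^jx\ne M$, we have
$p^jx\ge p^\tau$. In the same way $p^{\tau-j}M\equiv x$ gives
$p^{\tau-j}M\ge p^\tau$. Hence $xM\ge p^\tau$, which is impossible.
So $\tau\mid j$, and then $x=M$.

The number $d=h\ell-N/p^b$ lies in both $\ZZ[1/p]$ and $\ZZ_{(p)}$.
The other assertions follow from $d/h=M/(p^\tau-1)$ and
$N/h=p^b\Delta/(p^\tau-1)$, where $\Delta\equiv-M\pmod{p^\tau-1}$.
\end{proof}

We call the weights
\[
 k_i=\frac Nh+\frac{Mp^{a+i\tau}}{p^\tau-1}\qquad(i\in\ZZ,\ a+i\tau\ge0)
\]
\emph{special}. Thus $k_0=p^a(\ell+\Delta)$ and $k_1=p^b\ell=k_0+e\tau$.
The weight $k_0$ has level $a$. Put
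\[
 L_0=\psi(k_0)=k_1+e(n-b),
\]
and let $L'$ be the least cost of a nonspecial weight.

\begin{proposition}\label{prop:nonspecial}
We have $V\le L'\le L_0+\gamma$.
\end{proposition}
\begin{proof}
The map $X(k)=(p^\tau-1)(k-N/h)$ is a bijection from the weights to the
positive integers congruent to $Mp^a$ modulo $p^\tau-1$. It satisfies
$X(k)/M=(hk-N)/d$. Choose a nonspecial weight $k$ of cost $L'$ whose defect
$\delta$ is as large as possible. We have $\delta>0$ because $h\nmid N$.
We show that $v(S(1+z^\delta))=L'$.

Suppose that $\delta$ divides $hk_i-N=dp^{a+i\tau}$. Then $X(k)$ divides $M$
times a power of $p$, and Lemma~\ref{lem:digits} shows that $k$ is special.
This is false, so $c_{k_i}(1+z^\delta)=0$ for all $i$.

By \eqref{eq:binomial}, it remains to exclude two nonspecial weights $k<k'$
of cost $L'$ and defect $\delta$. Let their levels be $j<j'$. Then
$X(k')=p^{j'-j}X(k)$, so $\tau\mid j'-j$ by Lemma~\ref{lem:digits}. Also
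$v_p(X(k))=v_p(k'-k)=j$. If $j'-j=\tau$, then $X(k)=k'-k=e\tau$, so $k=k_0$
is special. If $j'-j>\tau$, let $X(k'')=p^\tau X(k)$. Then
$v_p(k'-k'')=j+\tau$, so $k''$ is a nonspecial weight of level $j+\tau$ and
defect $\delta$. By convexity its cost is less than $L'$, a contradiction.
This proves $V\le L'$.

For $0\le j\le a$, the weight $k_0+p^j$ has cost at most $L_0+p^j+e(a-j)$.
For $1<p^j<M$, the weight $k_0+p^a\langle M\rangle_j$ has cost at most
$L_0+p^a\langle M\rangle_j-ej$. These weights lie strictly between $k_0$ and
$k_1$, and so are nonspecial, except for $k_0+p^a$ when $M=1$. In that case
$p=2$ and $e\le2^{a-1}$, so the index $j=a$ is not needed to attain $C_a$.
Hence $L'\le L_0+\gamma$.
\end{proof}

When $\mu>0$, the bound $L_0+\gamma$ is exact and very few weights lie
below it.

\begin{lemma}\label{lem:weights}
Suppose that $\mu>0$. Then $k_1$ has level $b$. Every weight other than
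$k_0,k_1$ has cost at least $L_0+\gamma$, with one exception: if $p=\tau=2$
and $e>1$, then $\gamma=2e$, and $k_{-1}=2^{a-2}(\ell+5\Delta)$ has level
$a-2$ and cost $L_0+3e/2$.
\end{lemma}
\begin{proof}
Since $\mu>0$, either $d=1$ or $v_p(d)<\kappa$. If $\kappa>0$, then
$\ell\equiv-M\pmod p$ is a unit. If $\kappa=0$, then $d=1$ and $n=b$.
In both cases $k_1$ has level $b$. Note also that $\gamma\le C_a\le p^a$.

First let $k=k_0+x$ with $j=v_p(x)<a$, so that $\psi(k)-L_0=x+e(a-j)$.
For $x>0$ this is at least $C_a$. All weights below $k_0$ are of this type,
since they satisfy $|x|\le e\tau/(p^\tau-1)<p^a$. By \eqref{eq:adm}, $\tau$
is even when $p=2$. Hence $(p+1)\tau\le p^\tau-1$ unless $p=\tau=2$.
For $x<0$ this gives $p^{j+1}+|x|\le e$, and therefore
\[
 x+e(a-j)\ge p^{j+1}+e(a-j-1)\ge C_a.
\]
If $p=\tau=2$, then $M=1$, $e=2^{a-1}$, and $\gamma=2e$. A negative $x$
satisfies $|x|\le2e/3$. Either $x=-e/2$, which gives $k_{-1}$, or $j\le a-3$
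and $x+e(a-j)>2e$.

Next let $k=k_0+p^ay$ with $0<y<M$, and put $j=v_p(M-y)$. Then $p^j<M$ and
$\psi(k)-L_0=p^ay-ej$. This is at least $p^a$ for $j=0$, and at least
$p^a\langle M\rangle_j-ej$ for $j>0$.

A weight $k>k_1$ with $a\le\nu(k)\le b$ has cost at least $L_0+p^a$.
There remains $k=p^b(\ell+y)$ with $y\ge1$ and level $b+j$, where $j\ge1$.
Here
\[
 \psi(k)-L_0=p^a(p^\tau y-jM/\tau),
\]
and we show that $p^\tau y-1\ge jM/\tau$. We have
$j\le\kappa+v_p(d)\le2\kappa-1$, so $w=\min(j,\kappa)$ satisfies
$j\le2w-1$. If $w\le\tau$, then $jM/\tau<2M\le p^\tau-1$. Suppose that
$w>\tau$. The identity $(p^\tau-1)(\ell+y)=\Delta+M+(p^\tau-1)y$ shows that
$p^w$ divides $M+(p^\tau-1)y$. Thus $y\equiv M\pmod{p^\tau}$, so $y\ge M$,
and
\[
 p^\tau y-1\ge p^w-1\ge(p-1)(2w-1)>jM/\tau.\qedhere
\]
\end{proof}

To compare the coefficients of the surviving weights, put
\[
 G_{j,x}(Y)=x^{-1}[z^{p^jd}]\Tr(Y^{p^jx}),\qquad
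 H_j=G_{j,\ell+\Delta}-G_{j,\ell}.
\]
The next two lemmas measure exactly how $G_{j,x}$ depends on $x$.

\begin{lemma}\label{lem:sharp}
Suppose that $td>1$, and put $\mu_+=\max(\mu,0)$. Let $j\ge0$, with $j=0$ if
$\mu\le0$. Then $v_p(H_j(Y))\le\mu_+$ for some $Y\in\GL_t(W[[z]])$.
\end{lemma}
\begin{proof}
Write $\ell'=\ell+\Delta$. We have $H_j(I+B)=[z^{p^jd}]\Tr g(B)$, where
\[
 g(T)=\frac{(1+T)^{p^j\ell'}-1}{\ell'}-\frac{(1+T)^{p^j\ell}-1}{\ell}
 =\sum_ig_iT^i.
\]
We use the test matrices of size $t$. If $\kappa=0$, then $j=0$ and
$g=\Delta T^2/2+\cdots$. Lemma~\ref{lem:test} gives $H_0(I+\Pi)=\Delta/d$
when $td=2$, and $H_0(I+\Pi_{td-1})-H_0(I+\Pi)=\Delta$ when $td>2$.
This suffices.

Now let $\kappa>0$, so that $\ell$ and $\ell'$ are units. Put
$P=p^{\kappa-\mu_+}$. Then $P\le\max(d,td-1)$, and $td\le pP$ if $\mu_+>0$.
For $i=p^j(P+1)$ we have
\[
 (P+1)g_i=\binom{\ell'-1}{P}U(\ell')-\binom{\ell-1}{P}U(\ell),\qquad
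 U(x)=\prod_{0<y<i,\ p^j\nmid y}\Bigl(\frac{p^jx}{y}-1\Bigr).
\]
The units $U(\ell')$ and $U(\ell)$ agree modulo $p^{\kappa+1}$. In the sum
$\binom{\ell'-1}P-\binom{\ell-1}P=\sum_{y=1}^P\binom\Delta y\binom{\ell-1}{P-y}$,
the term $y=P$ has valuation $\mu_+$ and the others have larger valuation.
Hence
\begin{equation}\label{eq:gcoeff}
 v_p\bigl((P+1)g_{p^j(P+1)}\bigr)=\mu_+.
\end{equation}
Next write
\[
 g=\frac{(1+T)^{p^j\ell}\bigl((1+T)^{p^j\Delta}-1\bigr)}{\ell'}
 -\frac{\Delta}{\ell\ell'}\bigl((1+T)^{p^j\ell}-1\bigr).
\]
The coefficient $\binom{p^j\Delta}{i}$ is divisible by $p^{\mu_++1}$ unless
$p^jP\mid i$, and it is divisible by $p^{\mu_+}$ for $0<i<p^jtd$. Therefore
\begin{equation}\label{eq:gtilde}
 g(T)\equiv p^{\mu_+}\widetilde g(T^{p^j})
 \pmod{(p^{\mu_++1},\,T^{p^jtd})}\qquad
 \text{for some }\widetilde g\in T^P\ZZ[T].
\end{equation}
The same formula gives $v_p(g_{p^jP})=\mu_+$ when $P>1$.

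If $P>1$ and $P\mid d$, take $Y=\diag(1+z^{d/P},1,\ldots,1)$, for which
$H_j(Y)=g_{p^jP}$. Exclude this case from now on. Then $y=td-P\ge1$.
If $y=1$, then $H_j(I+\Pi)=(P+1)g_{p^j(P+1)}/d$, and \eqref{eq:gcoeff}
applies.

If $y\ge2$, compare $I+\Pi_y$ with $I+\Pi$. By Lemma~\ref{lem:test}, terms of
degree at least $p^jtd$ contribute equally to the two values. So
\eqref{eq:gtilde} gives
\[
 p^{-\mu_+}\bigl(H_j(I+\Pi_y)-H_j(I+\Pi)\bigr)\equiv
 [z^d]\bigl(\Tr\widetilde g(\Pi_y)-\Tr\widetilde g(\Pi)\bigr)\pmod p.
\]
The terms of $\widetilde g$ of degree greater than $P$ contribute
$(P+1)\widetilde g_{P+1}$, which is a unit by \eqref{eq:gcoeff}. Modulo $p$,
the difference $\Tr(\Pi_y^P)-\Tr(\Pi^P)$ is $\Tr(\Pi^yE_{11})^P$. This has a
term $z^d$ only if $t\mid y$ and $yP=td=y+P$. These conditions force $y=P=2$
and $2\mid d$, which we have excluded. The right side is therefore a unit.
\end{proof}

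\begin{lemma}\label{lem:congruence}
Assume \textup{(E2)} and $\mu>0$. Let $j\ge\kappa+2$ and $p^j\ge t$.
Put $\epsilon=2$ if $p=2$, and $\epsilon=0$ otherwise. For
$Y\in\GL_t(W[[z]])$ and $\ell'\in\ell+\Delta\ZZ_{>0}$,
\begin{equation}\label{eq:congruence}
 G_{j,\ell'}(Y)\equiv\bigl(1+\epsilon(\ell'-\ell)\bigr)G_{j,\ell}(Y)
 \pmod{p^\mu}.
\end{equation}
Put $R=G_{j,\ell+\Delta}-(1+\epsilon\Delta)G_{j,\ell}$. The reductions modulo
$p$ of $G_{j,\ell}$ and $p^{-\mu}R$ are linearly independent over $\FF_q$ as
functions on $\GL_t(W[[z]])$.
\end{lemma}
\begin{proof}
\emph{The case $td>1$.} Here $\kappa\ge\mu$, the integers $\ell,\ell'$ are
units, and the term involving $\epsilon$ vanishes modulo $p^{\mu+1}$.
Put $r=\kappa-\mu$ and $D=p^jd$. Then $d<p^{r+1}$ and $td\le p^{r+1}$.
By (E2), the matrix $B=Y^{(\ell'-\ell)/p^\kappa}-I$ is nilpotent modulo
$(p,z)$, so the entries of $B^t$ lie in $(p,z)$. It suffices to show that
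$p^\mu$ divides each term of
\[
 [z^D]\Tr(Y^{p^j\ell'}-Y^{p^j\ell})
 =\sum_{i\ge1}\binom{p^{j+\kappa}}{i}[z^D]\Tr(Y^{p^j\ell}B^i).
\]
This is clear if $v_p(i)\le j+r$. If $v_p(i)=j+r+y$ with $y\ge1$, the
binomial coefficient is divisible by $p^{\mu-y}$. The integer $(i-tD)/p^j$
is at least $p^{r+y}-p^{r+1}$. So either $i-tD\ge p^jy$, or else $y=1$ and
$i=tD=p^{j+r+1}$. In the first case the entries of $B^i$ lie in
$(p,z)^{D+y}$, which supplies the missing factor $p^y$.

In the second case $td=p^{r+1}>d$, so $p\mid t$. Work modulo $p$.
The characteristic polynomial of $B$ has the form $T^t-z\phi(z,T)$.
Since $B(0)$ is nilpotent and commutes with $Y(0)$,
\[
 [z^D]\Tr(Y^{p^j\ell}B^{tD})=\phi(0,0)^D\Tr\bigl(Y(0)^{p^j\ell}\bigr).
\]
If $\phi(0,0)\ne0$, the characteristic polynomial is Eisenstein, and the
commutant of $B$ is $\FF_q[[z]][B]$. Then $Y(0)$ has a single eigenvalue,
and the last trace vanishes because $p\mid t$. This proves
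\eqref{eq:congruence}.

For $Y=\diag(1+z^d,1,\ldots,1)$ we have
$G_{j,x}(Y)=\prod_{0<y<p^j}(p^jx/y-1)$. So $G_{j,\ell}(Y)$ is a unit and
$R(Y)\equiv0\pmod{p^{\kappa+1}}$. By Lemma~\ref{lem:sharp}, $p^{-\mu}R$ takes
a unit value somewhere. This proves the independence.

\emph{The case $td=1$.} Now $Y$ is a scalar series and $\mu=\kappa+2$.
Since $Y(0)^{p^j\Delta}\equiv1\pmod{p^{\kappa+3}}$, we may assume $Y(0)=1$.
Write $Y=\prod_i(1-w_iz^i)$, so that $\log Y=\sum_k\xi_kz^k/k$ with
$\xi_k=-\sum_{i\mid k}iw_i^{k/i}$. Then
\[
 G_{j,x}(Y)=x^{-1}\sum_{\sum in_i=p^j}\ \prod_i
 \frac{(xp^j\xi_i/i)^{n_i}}{n_i!}.
\]
This is a polynomial in $x$ over $W$. If a partition of $p^j$ has a part not
divisible by $p^{j-1}$, it has at least two such parts, counted with
multiplicity. The factor for such a part $i$ has valuation at least
$2n_i-v_p(n_i!)\ge n_i+1$, so the whole term is divisible by $p^3$.
The other partitions correspond to partitions of $p$. Putting
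$y_i=\xi_{ip^{j-1}}$, we obtain
\begin{equation}\label{eq:quadratic}
 G_{j,x}(Y)\equiv y_p+\frac{p^2x}{2}\sum_{i=1}^{p-1}\frac{y_iy_{p-i}}{i(p-i)}
 +\frac92x^2y_1^3\pmod{p^3W[x]},
\end{equation}
where the last term is present only for $p=3$. This determines
$G_{j,\ell'}-G_{j,\ell}$ modulo $p^{\kappa+3}$. Note that $G_{j,\ell}(1+z)$
is a unit.

For odd $p$, \eqref{eq:congruence} follows at once. For $Y=(1-z)^{-1}$, all
$y_i$ are $1$. Multiplying $Y$ by $(1-z^{p-1})^{-1}$ changes $y_{p-1}$ to $p$
and fixes the other $y_i$ with $i\le p$. This preserves $G_{j,\ell}$ modulo
$p$ and changes $R$ by $p^{\kappa+2}$ times a unit, proving independence.

For $p=2$, \eqref{eq:quadratic} reads $G_{j,x}\equiv y_2+2xy_1^2$.
The difference of the two sides of \eqref{eq:congruence} is therefore
\[
 2(\ell'-\ell)(y_1^2-y_2-2\ell y_1^2)\pmod{2^{\kappa+3}}.
\]
Since $y_2\equiv y_1^2\pmod2$, it is divisible by $2^{\kappa+2}$.
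For $Y=1-z^2$ we have $y_1=y_2=-2$. Then $G_{j,\ell}(Y)$ is even and
$v_2(R(Y))=\kappa+2$, again proving independence.
\end{proof}

We can now show that the remaining conditions are necessary.

\begin{proposition}\label{prop:necessary}
If $V>L$, the integer $\tau$ of Proposition~\ref{prop:first} satisfies
\textup{(E2)--(E4)}.
\end{proposition}
\begin{proof}
Here $k_0,k_1$ are minimal and $L=L_0$. Proposition~\ref{prop:nonspecial}
shows that $\gamma>0$ and that every minimal weight is special.
By \eqref{eq:residue} and \eqref{eq:adm}, the joint contribution of $k_0$ and
$k_1$ to $\pi^{-L}S(Y)$ modulo $\pi$ is $m\eta^{n-a}\sigma^a(H_0(Y))$.

Suppose that there is a third minimal weight $k_i$, of level $c$.
The strictly convex function $k_i+e(n-a-i\tau)$ of $i$ equals $L$ at $i=0,1$,
so $c>a+i\tau$. Since $v_p(N/h)=b+\kappa$, the definition of $k_i$ forces
$a+i\tau=b+\kappa$. Thus $i\ge2$ and $\kappa\ge2$. Moreover,
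\[
 e(c-b)=k_i-k_1\ge k_i-k_{i-1}=e\tau p^\kappa,
\]
while $c-b\le\kappa+v_p(d)$. Hence $v_p(d)\ge2p^\kappa-\kappa\ge\kappa+2$.
So a third minimal weight would satisfy
\begin{equation}\label{eq:third}
 \delta(k_i)=dp^{a+i\tau-c}\le d/2,\qquad d\ge4p^\kappa.
\end{equation}

Let $Y\in\GL_t(W[[z]])$, let $X$ be a matrix over $W$, and let $d/2<y\le d$.
Replace $Y$ by $Y(I+z^yX)$. By \eqref{eq:residue} and \eqref{eq:third}, the
residue contributed by any third minimal weight is unchanged. On the other
hand, $H_0$ changes by $[z^{d-y}]\Tr(Y^\ell(Y^\Delta-I)X)$. Since $V>L$, this
is zero modulo $p$ for all $X$ and $y$. Therefore
\[
 Y^\Delta\equiv I\pmod{(p,z^{\lceil d/2\rceil})}.
\]
The group $\GL_t(\FF_q)$ has elements of order $q^i-1$ for $i\le t$, so (E2)
holds. Taking $Y=(1+z)I$ gives $p^\kappa\ge d/2$. By \eqref{eq:third}, there
is no third minimal weight.

It follows that $H_0(Y)\equiv0\pmod p$ for every $Y$ allowed in
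Lemma~\ref{lem:present}(i). Lemma~\ref{lem:sharp} gives $\mu>0$ when $td>1$,
and this is automatic when $td=1$. Finally, use the test matrices of size
$t^*$. If $\ell=t^*d$, then $H_0(\Pi)=-1/d$. If $\ell<t^*d$, then
$H_0(\Pi_y)-H_0(\Pi)=-1$ for $y=t^*d-\ell+1$. Both are impossible, so (E3)
holds.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:nil}]
By Propositions~\ref{prop:first} and \ref{prop:necessary}, $V=L$ unless
(E1)--(E4) hold. Assume that they hold. Lemma~\ref{lem:weights} gives
$L=L_0$.

Factor the characteristic polynomial of a lift $A$ as in
Lemma~\ref{lem:slopes}. Condition (E3) says that $t^*(hk_1-N)<k_1$, that is,
$k_1<Nt^*/(t^*h-1)$. By Lemmas~\ref{lem:product} and \ref{lem:weights},
$v(S_N(F_0))\ge L+\gamma$. Hence Lemma~\ref{lem:present}(ii) gives
\[
 \Tr(A^N)\equiv S(Y)\pmod{\pi^{L+\gamma}}\qquad
 \text{for some }Y\in\GL_t(W[[z]]).
\]
Here we have padded $Y$ with an identity block, which does not change $S(Y)$
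because $h\nmid N$. Conversely, each such $S(Y)$ is the trace of the $N$th
power of a lift.

Modulo $\pi^{L+\gamma}$, only $k_0$, $k_1$, and possibly $k_{-1}$ remain in
\eqref{eq:expansion}. Their coefficients are $G_{a,\ell+\Delta}$,
$G_{b,\ell}$, and $G_{a-2,\ell+5\Delta}$. Choose a large
$j\equiv a\pmod\tau$. Since $\sigma^\tau=1$, Lemma~\ref{lem:dwork} allows us
to replace the first index by $j$ in each coefficient. The errors have
valuations at least $L+e(a+1)$, $L+e(b+1)$, and $L+3e/2+e(a-1)$,
respectively. These are at least $L+\gamma$, because $\gamma\le1+ea$ and
$a\ge2$ in the last case. Thus
\[
 \frac{S(Y)}{mu^{n-b}\pi^L}\equiv
 G_{j,\ell}+u^\tau G_{j,\ell+\Delta}+\Omega\,G_{j,\ell+5\Delta}
 \equiv\Theta\,G_{j,\ell}+u^\tau R\pmod{\pi^\gamma}.
\]
For the second congruence, when $\Omega\ne0$, we used $\gamma=2e$ and
$G_{j,\ell+5\Delta}\equiv G_{j,\ell}\pmod2$.

By Lemma~\ref{lem:congruence}, the least valuation of
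$\Theta\,G_{j,\ell}(Y)+u^\tau R(Y)$ is exactly $\min\{v(\Theta),e\mu\}$.
Together with $V\le L+\gamma$ from Proposition~\ref{prop:nonspecial}, this
gives $V=L+\min\{\gamma,e\mu,v(\Theta)\}$. The minimum is positive by (E4)
and $\eta^\tau=-1$.

It remains to pass from $V$ to $E(N)$. For every $N$,
\begin{equation}\label{eq:separation}
 L_h(pN)\ge L_h(N)+(p-1)N/h.
\end{equation}
Indeed, if $k$ is a weight for $pN$, then $\lceil k/p\rceil$ is a weight for
$N$. Its cost is smaller by $k-k/p$ if $p\mid k$, and by at least
$k-\lceil k/p\rceil+e\ge k-k/p$ otherwise. In the exceptional case
$\ell\ge2$, so $N/h>p^b>\gamma$. Thus $v(\Tr(A^{qN}))\ge L_h(qN)>V$ for every
lift $A$, in all cases. Therefore $E(N)=V$.
\end{proof}

\section{Nonnilpotent residual matrices}\label{sec:nonnil}
Since $L_h(N)\ge C_n$, Lemma~\ref{lem:primary} reduces
Theorem~\ref{thm:nonnil} to a primary class with eigenvalue $\alpha\ne0$.
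Keep the notation of that lemma, let $h$ be the largest part of $\lambda$,
and put $\xi=\zeta^N$ and $\operatorname{tr}=\Tr_{K'/K}$.
When $f=1$ and $e=(p-1)p^s$ with $s<n$, the matrix identity in
\eqref{eq:nonexc} is equivalent to
\begin{equation}\label{eq:nonexc2}
 h\le p^{n-s-1},\qquad \overline\xi^{\,p-1}=-\eta^{-1}.
\end{equation}

The map $B\mapsto(I+B)^m-I$ permutes the lifts of $J_\lambda$, its inverse
being given by the binomial series. So we may write $A^m=\zeta^m(I+B)$, with
$B$ an arbitrary lift of $J_\lambda$ over $\OO_{K'}$. Apply
\eqref{eq:product} to the characteristic polynomial of $B$, with
$\theta=1/h$. We obtain $\Tr(A^N)=|\lambda|\operatorname{tr}(\xi)+T_N$, where
\begin{equation}\label{eq:TN}
 T_N=\sum_{i\ge1}\sum_{c\ge i/h}\sum_{k\ge1}
 \frac{p^n}{k}\binom{p^n-1}{ik-1}\pi^{ck}\operatorname{tr}(\xi\omega_{i,c}^k).
\end{equation}
The trace difference is $T_{qN}-T_N$. For $i\le h$, a single pair $(i,c)$
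with any $\omega_{i,c}=\omega$ can be realized: use the companion matrix of
$T^h-\omega\pi^cT^{h-i}$ on one largest block and Jordan blocks on the rest.

\begin{proof}[Proof of Theorem~\ref{thm:nonnil}]
We show that the least valuation of $T_N$ is $C_n+\rho_K$ under
\eqref{eq:nonexc}, and $C_n$ otherwise. This suffices, since $C_n$ increases
strictly with $n$ and \eqref{eq:nonexc} for $N$ implies \eqref{eq:nonexc}
for $pN$.

A term of \eqref{eq:TN} with $k=k'p^j$, $p\nmid k'$, has valuation at least
$ck'p^j+e(n-j)$, and it vanishes for $ik>p^n$. Thus $v(T_N)\ge C_n$.
For the single pair $(i,1)$, the residue of $\pi^{-C_n}T_N$ is
\[
 (-1)^{i-1}\sum_j\eta^{n-j}\,\overline{\operatorname{tr}(\xi\omega^{p^j})},
\]
summed over the $j$ that attain $C_n$ and satisfy $ip^j\le p^n$.
A sum with one term is nonzero for some $\omega$. If $v(T_N)>C_n$ for all
lifts, the choice $i=1$ shows that two indices attain $C_n$. By convexity
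they are $s$ and $s+1\le n$, with $e=(p-1)p^s$. We must have
$h\le p^{n-s-1}$, since otherwise $i=p^{n-s-1}+1$ would leave one term.
Finally,
$\eta\operatorname{tr}(\overline\xi y)=-\operatorname{tr}(\overline\xi y^p)$
for all $y$ in the residue field of $K'$. Scaling $y$ by elements of $\FF_q$
gives $q=p$, and then $\eta\overline\xi^{\,p}=-\overline\xi$.
This is \eqref{eq:nonexc2}.

Assume now \eqref{eq:nonexc}. The bound for a term exceeds $C_n$ by
\begin{equation}\label{eq:excess}
 ck'p^j-p^s+e(s-j).
\end{equation}
Let $\vartheta\in\ZZ_p$ be the Teichm\"uller lift of $-\eta$. Invariance of
the trace under Frobenius gives
$\operatorname{tr}(\xi\omega^{p^j})=\vartheta^j\operatorname{tr}(\xi\omega)$.

Suppose that $p>2$ or $e=1$. Then \eqref{eq:excess} is less than $p^s$ only
for $c=k'=1$ and $j\in\{s,s+1\}$. As $i\le h\le p^{n-s-1}$, both binomial
coefficients are $(-1)^{i-1}$ modulo $p$. Modulo $\pi^{C_n+p^s}$, the pair
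$(i,1)$ therefore contributes a unit times
$\pi^{C_n}(u+\vartheta)\operatorname{tr}(\xi\omega_{i,1})$.
Since $\rho_K=\min\{p^s,v(u+\vartheta)\}$, we get $v(T_N)\ge C_n+\rho_K$.
Choose $\omega$ with $\operatorname{tr}(\xi\omega)$ a unit. If $\rho_K<p^s$,
the single pair $(1,1)$ gives equality. Otherwise the pair $(1,2)$ does,
since $k=p^s$ is then the unique term of least valuation.

Suppose that $p=2$ and $s\ge1$. Then \eqref{eq:excess} is less than $3e/2$
only when $k'=1$ and either $c=1$, $s-2\le j\le s+2$, or $c=2$,
$j\in\{s-1,s\}$. The formula
$\binom{2^n-1}{y-1}=\prod_{0<x<y}(2^n/x-1)$ shows that, for even $y$, this
coefficient is $-1$ modulo $4$ if $y\le2^{n-1}$, and $1$ modulo $4$ if
$2^{n-1}<y\le2^n$. Modulo $\pi^{C_n+3e/2}$, the pair $(i,c)$ therefore
contributes $u^{n-s-1}\pi^{C_n}\operatorname{tr}(\xi\omega_{i,c})$ times
\[
 \begin{cases}
 -\Xi,&c=1,\ i>2^{n-s-2},\\
 -\Xi-\pi^e(u+u^{-1}),&c=1,\ i\le2^{n-s-2},\\
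 \pi^e(u+u^2),&c=2.
 \end{cases}
\]
Modulo $\pi^{3e/2}$ we have $\pi^e(u+1)\equiv\pi^e\Xi$. So all three
expressions are multiples of $\Xi$, and the first two are unit multiples.
Hence $v(T_N)\ge C_n+\rho_K$. With $\omega$ as before, the pair $(1,1)$ gives
equality if $\rho_K<3e/2$. Otherwise the pair $(1,3)$ does, with $k=2^{s-1}$
as the unique term of least valuation.
\end{proof}

\section{Dependence on the local field}\label{sec:field}
The first three conditions in \eqref{eq:adm} say that $\tau_0\mid\tau$ and
$\eta^\tau=-1$. Whenever they can be met, they lead to infinitely many
exceptional block sizes.

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
In case (i), $-1$ is not a power of $\eta^{\tau_0}$, so no $\tau$ is
admissible. The assertion about odd $e$ follows from $\eta^{e\tau_0}=1$.

In cases (ii) and (iii), fix a multiple $\tau_1$ of $\tau_0$ with
$\eta^{\tau_1}=-1$, and put $\tau=\tau_1p^i$. Then $M$ is independent of $i$,
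and $a=i+O_K(1)$. For large $i$, the integer $\tau$ is admissible and
$\gamma=C_a=ei+O_K(1)$. Take a single block of size $h=p^\tau-1$, so that
$d=M$. Choose $\ell>M$ such that $\Delta=h\ell-M$ is divisible by a
sufficiently high power of $p$, and put $N=p^{a+\tau}\Delta$.
Then (E1)--(E4) hold and $e\mu\ge\gamma$. In particular the correction is
positive.

For odd $p$, the element $-u^\tau$ is the $p^i$th power of a principal unit,
so $v(\Theta)\ge C_i=ei+O_K(1)$. Taking the largest $i$ with $h\le H$ gives
the lower bound in (ii). Conversely, every exceptional case has
$h\ge(p^\tau-1)/M$, so $\tau=O(\log h)$ by Lemma~\ref{lem:digits}.
Its correction is at most $C_a\le1+e\log_p(e\tau)$. This proves (ii).

For $p=2$, the correction is at most $C_a$, so it is bounded when
$v_2(\tau)$ is bounded. When $v_2(\tau)$ is large, $u^\tau\equiv1\pmod4$ and
$\Theta\equiv2+2\Delta\pmod4$. Then $v(\Theta)=e$ if $\Delta$ is even, and
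$\mu\le2$ if $\Delta$ is odd. This proves (iii).
\end{proof}

The corrections that occur can exceed those seen at powers of $q$, even over
$\QQ_2$.

\begin{example}
Let $K=\QQ_2$, $\pi=2$, and $\lambda=(3)$. The only candidate is $\tau=2$,
with $a=M=d=1$, $\Delta=N/8$, and $\gamma=2$. Theorem~\ref{thm:nil} gives
\[
 E(N)-L_3(N)=\begin{cases}
 2,&N\equiv40\pmod{48},\\
 1,&N\equiv16\pmod{48},\ N>16,\\
 0,&\text{otherwise}.\end{cases}
\]
Thus $L_3(40)=16$ and $E(40)=18$. For the companion matrix of $T^3-2T-2$,
the minimal weights $14$ and $16$ contribute $2^{16}\cdot65$ and
$2^{16}\cdot32175$, whose sum is divisible by $2^{20}$. The weight $15$
contributes $2^{18}\cdot1001$.
\end{example}

\begin{example}
Let $K=\QQ_3(\sqrt{-3})$ and $\pi=\sqrt{-3}$, so that $u=-1$. None of the
three cases of \cite{WG} applies to this field. Nevertheless $\tau_0=1$ and
$\eta=-1$, so the corrections are unbounded. For $\lambda=(13)$ and $N=2025$
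we have $\tau=3$, $M=2$, $a=d=1$, and $\ell=2$. Here $\gamma=3$, $e\mu=4$,
and $\Theta=0$. Hence $L_{13}(2025)=162$ and $E(2025)=165$.
\end{example}

\end{document}
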